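\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cir}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\nB}[1]{\|#1\|_{\mathrm{B}}}
\newcommand{\nT}[1]{\|#1\|_{\mathrm{T}}}
\newcommand{\nw}[1]{\|#1\|_{\mathrm{w}}}
\newcommand{\nA}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Trace formulas and polynomially bounded operators]{Failure of the Lifshits--Krein, Koplienko and higher order trace formulas for polynomially bounded operators}
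\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lifshits--Krein, Koplienko and higher order trace formulas hold for pairs of contractions. Their statements make sense for all operators with a functional calculus over the disk algebra, that is, for polynomially bounded operators. We show that every one of them fails in this generality. For each $n\ge1$ we construct two polynomially bounded operators whose difference is in $\Sp^n$ and which have no spectral shift function, or even measure, of order $n$. The $\Sp^p$-Lipschitz estimate for functions of contractions fails as well, for every $1<p<\infty$. For $n\ge2$ the exponent is sharp: the formula of order $n$ holds whenever the difference lies in $\Sp^p$ for some $p<n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T_0$ and $T_1=T_0+V$ be bounded operators on a separable Hilbert space. For a polynomial $f$, consider the Taylor remainder
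\[
\Rem_n(f,T_0,V)=f(T_1)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{ds^k}\bigg|_{s=0}f(T_0+sV).
\]
It is of trace class as soon as $V$ belongs to the Schatten class $\Sp^n$. A spectral shift function of order $n$ for $\{T_0,T_1\}$ is a function $\eta_n\in L^1(\cir)$ such that, for every polynomial $f$,
\begin{equation}\label{TF}
\Tr\Rem_n(f,T_0,V)=\int_\cir f^{(n)}(z)\eta_n(z)\,dz .
\end{equation}

For self-adjoint operators, with the line in place of the circle, such formulas are due to Lifshits and Krein for $n=1$ \cite{Li52,Kr53}, to Koplienko for $n=2$ \cite{Ko84}, and to Potapov, Skripka and Sukochev for $n\ge3$ \cite{PoSkSu13}. They are now known for all pairs of contractions with $V\in\Sp^n$. The case $n=1$, first studied by Langer \cite{La65}, was settled by Malamud, Neidhardt and Peller; see \cite{MaNePe19}, and \cite{MaNePe26} for the history. The case $n=2$ is in \cite{PoSu12} and the case $n\ge3$ is in \cite{PoSkSu14}. Closely related is the estimate
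\begin{equation}\label{Lip}
\|f(T_1)-f(T_0)\|_p\le c_p\|f'\|_\infty\|T_1-T_0\|_p,\qquad 1<p<\infty,
\end{equation}
the version for contractions \cite{KiPoShSu12} of the theorem of Potapov and Sukochev \cite{PoSu11}. Chattopadhyay, Coine, Giri and Pradhan \cite{ChCoGiPr24}, building on \cite{Pe09}, obtained higher order $\Sp^p$-differentiability along segments of contractions for functions with derivatives in the disk algebra $\A(\D)$. They also extended \eqref{TF} to larger classes of functions and to weighted traces.

These works enlarge the class of functions, and our question concerns the class of operators. The statements \eqref{TF} and \eqref{Lip} refer only to the disk algebra. Their natural setting is therefore the class of \emph{polynomially bounded} operators, those for which $\|f(T)\|\le K\|f\|_\infty$ for all polynomials $f$. The known proofs use more, namely unitary dilations or positivity properties of contractions. By theorems of Paulsen \cite{Pa84} and Pisier \cite{Pi97}, dilations are not available for general polynomially bounded operators, even after a similarity. Is the existence of a spectral shift a consequence of the functional calculus alone? We know of no earlier answer, at any order. The present paper gives the following one.
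\begin{enumerate}
\item For every $n\ge2$, there are polynomially bounded $T_0,T_1$ with $V\in\Sp^n$ for which \eqref{TF} fails, even if $\eta_n\,dz$ is replaced by a measure. This can happen with the whole segment $[T_0,T_1]$ uniformly polynomially bounded (Theorem \ref{ThmHigher}).
\item For every $1<p<\infty$, there are such operators with $V\in\Sp^p$, and a function $f$ with $f'\in\A(\D)$, such that $f(T_1)-f(T_0)\notin\Sp^p$ (Theorem \ref{ThmLip}). Thus \eqref{Lip} fails, and so does the differentiability theorem of \cite{ChCoGiPr24}.
\item The Lifshits--Krein formula itself fails: there are polynomially bounded operators with trace class difference and no spectral shift measure (Theorem \ref{ThmKrein}).
\item For $n\ge2$, formula \eqref{TF} holds for all polynomially bounded pairs under a logarithmic strengthening of the condition $V\in\Sp^n$, and in particular when $V\in\Sp^p$ with $p<n$ (Theorem \ref{ThmPos}). We do not determine the corresponding threshold for $n=1$.
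\end{enumerate}

The paper is organized as follows. Section \ref{Sec2} reduces the problem to the failure of a uniform inequality and recalls two facts about random matrices.

Section \ref{Sec3} treats $n\ge2$, where the failure is infinitesimal. We build polynomially bounded matrices from a random walk in the disk. Each time of the walk is represented by a normal matrix. These matrices are placed in nearly free position along a binary tree and are glued together by a conditional basis.

Section \ref{Sec4} treats $n=1$, which needs a different idea. Indeed, $\frac{d}{ds}\Tr f(T_0+sV)=\Tr(f'(T_0+sV)V)$, so a spectral shift measure exists whenever the segment is uniformly polynomially bounded. We prescribe the perturbation determinant instead. We find a matrix function $M$ such that $M$ and $M^{-1}$ oscillate very little in a weak sense, while $\log\det M$ is comparatively large. We then realize $\det M$ by a Foguel--Hankel operator and a finite rank perturbation of it. Section \ref{Sec5} contains the positive result.

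Several ideas are borrowed. Operators of Foguel--Hankel type were studied in this context by Peller \cite{Pe82} and Bourgain \cite{Bo86}. The use of analytic martingales, and of lacunary series with matrix coefficients spanning a Hilbertian space, comes from Pisier's example \cite{Pi97}; see also \cite{DaPa97}. The logarithmic gain from truncating the Hilbert matrix is the mechanism behind the matrix paraproduct examples of \cite{NaPiTrVo02}.

\medskip
\noindent\textbf{Notations and conventions.}
\begin{enumerate}[-]
\item $\|\cdot\|_p$ is the Schatten norm, and $\|\cdot\|_\infty$ is the supremum norm on $\overline\D$. The norm of a Euclidean vector is $|\cdot|$. Lebesgue measure on $\cir$ is normalized.
\item $M_N$ is the algebra of $N\times N$ matrices with the operator norm, $\tr$ is its normalized trace, and $\|b\|_{\tr}=(\tr b^*b)^{1/2}$.
\item A \emph{$K$-pair} consists of two operators that are polynomially bounded with constant $K$.
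\item The constants $c,C>0$ may change from line to line. In Section \ref{Sec3} they depend only on $n$. In Section \ref{Sec4} they are absolute unless we say otherwise.
\end{enumerate}

\section{Preliminaries}\label{Sec2}

\subsection{The norm of the trace functional}
For $V\in\Sp^n$, put
\[
\kappa_n(T,V)=\sup\big\{|\Tr\Rem_n(f,T,V)|:\ f\text{ a polynomial},\ \|f^{(n)}\|_\infty\le1\big\}.
\]
The remainder vanishes on polynomials of degree less than $n$. By the Hahn--Banach theorem, $\kappa_n(T,V)$ is therefore the least total variation of a measure $\nu$ on $\cir$ with $\Tr\Rem_n(f,T,V)=\int f^{(n)}d\nu$ for all $f$. If $\kappa_n=\infty$, there is no such measure. There is then no formula of the type $\sum_{k\le n}\int f^{(k)}d\nu_k$ either, since the first $n$ Taylor coefficients of $f$ can be taken to be zero.

\begin{lma}\label{Hump}
Fix $n$ and $K$. Assume that for all $\Lambda,\tau>0$ there is a $K$-pair $\{T,T+V\}$ with $0<\|V\|_n\le\tau$ and $\kappa_n(T,V)\ge\Lambda\|V\|_n^n$. Then some countable orthogonal sum of these pairs satisfies $V\in\Sp^n$ and $\kappa_n(T,V)=\infty$.
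\end{lma}

\begin{proof}
We may assume that $\kappa_n$ is finite for all these pairs. Taking several copies of one pair, we obtain pairs with $\|V\|_n$ arbitrarily small and $\kappa_n$ arbitrarily large. The identity
\[
\Rem_n(z^m,T,V)=\sum_{k_0+\dots+k_n=m-n}(T+V)^{k_0}VT^{k_1}\cdots VT^{k_n}
\]
gives $|\Tr\Rem_n(f,T,V)|\le c_f\|V\|_n^n$ for all $K$-pairs, with $c_f$ depending only on $f,n,K$. Choose inductively pairs $\{T_i,T_i+V_i\}$ and polynomials $f_i$ with $\|f_i^{(n)}\|_\infty\le1$ such that
\[
\Big(1+\max_{j<i}c_{f_j}\Big)\|V_i\|_n^n\le2^{-i},\qquad
|\Tr\Rem_n(f_i,T_i,V_i)|\ge i+\sum_{j<i}\kappa_n(T_j,V_j).
\]
The orthogonal sum satisfies $|\Tr\Rem_n(f_i,T,V)|\ge i-1$ for all $i$.
\end{proof}

\subsection{Two consequences of strong asymptotic freeness}
For $f,g\in\C^{\mathcal J}$ we write $f\cdot g=\sum_jf_jg_j$.

\begin{lma}\label{Wick}
Let $\mathcal J$ be a finite set and $\mathcal E=\C^{\mathcal J}$. There exist $d_0$ and linear maps $W:\mathcal E^{\otimes k}\to M_{d_0}$, $k\ge0$, such that $W(1)=I$, $\|W(\xi)\|\le20|\xi|$ for $k\le9$, and
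\begin{multline}\label{WickProd}
W(f_k\otimes\dots\otimes f_1)\,W(g_1\otimes\dots\otimes g_l)\\
=\sum_{r=0}^{\min(k,l)}\Big(\prod_{i\le r}f_i\cdot g_i\Big)\,W(f_k\otimes\dots\otimes f_{r+1}\otimes g_{r+1}\otimes\dots\otimes g_l).
\end{multline}
\end{lma}

\begin{proof}
The Wick polynomials $W(\xi)$ in a free semicircular system $(s_j)_{j\in\mathcal J}$ satisfy \eqref{WickProd} and Bo\.zejko's inequality $\|W(\xi)\|\le(k+1)|\xi|$; see \cite[Section 5.3]{BiSp98}. Formula \eqref{WickProd} is an identity between noncommutative polynomials, so it survives the substitution of matrices for the $s_j$. By \cite{HaTh05}, the norm of any polynomial in independent GUE matrices converges almost surely to its norm in the $s_j$. The convergence is uniform on bounded sets of a finite dimensional space of polynomials.
\end{proof}

\begin{lma}\label{Free}
Given $N$ and $\epsilon>0$, there are $R\in\N$ and a unitary $U\in M_{NR}$ with the following property. For $b_0,b_1\in M_N$, put $b=b_0\otimes I_R+U(b_1\otimes I_R)U^*$.
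\begin{enumerate}[{\normalfont(i)}]
\item If $\tr b_0=\tr b_1=0$ and $\sigma^2=\|b_0\|_{\tr}^2+\|b_1\|_{\tr}^2$, then $\|b\|\le\max_i\|b_i\|+3\sigma$ and $\|b\|_{\tr}^2\le(1+\epsilon)\sigma^2$.
\item If $b_0,b_1\ge0$ and $\tr b\le2$, then $\|b\|^{1/2}\le\max_i\|b_i\|^{1/2}+3$.
\end{enumerate}
\end{lma}

\begin{proof}
For free centered elements, $\|b_0+b_1\|_{\tr}=\sigma$, and Voiculescu's inequality gives $\|b_0+b_1\|\le\max_i\|b_i\|+2\sigma$; see \cite{Vo98,Ju05}. Let $U$ be Haar distributed. By \cite{CoMa14}, as $R\to\infty$, the norms and traces of polynomials in $M_N\otimes I_R$ and $U(M_N\otimes I_R)U^*$ converge almost surely to their values in the reduced free product. Compactness of the set $\{\sigma=1\}$ gives (i). For (ii), let $m=\max_i\|b_i\|$ and apply (i) to $b_i-\tr b_i$. This yields $\|b\|\le2+m+3\sqrt{2m}\le(\sqrt m+3)^2$.
\end{proof}

\section{Lipschitz estimates and trace formulas of order $n\ge2$}\label{Sec3}

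In this section $n\ge2$ is fixed, $\alpha=1/(4n)$, and $L$ is a large power of $2$.

\subsection{A random walk and its matrix model}

\begin{lma}\label{Chain}
There are a polynomial $g$ with $\|g\|_\infty\le1$ and a Markov chain $\psi_0=0,\psi_1,\dots,\psi_L$ with the following properties. The chain has finitely many states and rational transition probabilities, and $|\psi_k|=1-2^{-k}$. If $\E_\lambda$ is the expectation given $\psi_s=\lambda$, and $a\in\A(\D)$ has $\|a\|_\infty\le1$, then
\begin{enumerate}[{\normalfont(i)}]
\item $\sum_i\E_\lambda|a(\psi_{l_i})-a(\psi_{k_i})|^2\le2$ whenever $s\le k_1<l_1\le k_2<l_2\le\dots\le L$;
\item $\sum_{s\le k<L}4^{-k}\,\E_\lambda|a'(\psi_k)|^2\le5$;
\item $\sum_{k<L}2^{-kn}\,\E|g^{(n)}(\psi_k)|\ge c\sqrt L$.
\end{enumerate}
\end{lma}

\begin{proof}
Put $r_k=1-2^{-k}$ and
\[
\psi_{k+1}=r_{k+1}\frac{b+\zeta_k}{1+\bar b\zeta_k},\qquad b=\frac{\psi_k}{r_{k+1}},
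\]
where for the moment the $\zeta_k$ are independent and uniform on $\cir$. Then $a(\psi_k)$ is a martingale bounded by $1$, which gives (i) with constant $1$. The coefficient of $\zeta_k$ in $a(\psi_{k+1})$ is $r_{k+1}(1-|b|^2)a'(\psi_k)$, and $r_{k+1}(1-|b|^2)\ge2^{-k-1}$. This gives (ii) with constant $4$.

By Paley's interpolation theorem (see \cite{Fo74}), followed by a Fej\'er mean, there is a polynomial $g$ with $\|g\|_\infty\le1$ and $|\widehat g(2^k)|\ge cL^{-1/2}$ for all $k<L$. Since $\psi_k$ is uniform on its circle, $\E|g^{(n)}(\psi_k)|$ dominates every Fourier coefficient of $g^{(n)}(r_k\,\cdot)$. It is thus at least $c2^{kn}L^{-1/2}$ when $2^k\ge2n$, and (iii) follows.

Finally, let the $\zeta_k$ be uniform on the $Q$-th roots of unity. The integrands above are equicontinuous functions of $(\zeta_k)$, uniformly in $a$ and $\lambda$. So the three estimates persist for large $Q$.
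\end{proof}

A \emph{block} is a dyadic subinterval $B$ of $\{0,\dots,L-1\}$. We write $s(B)$ for its least element and $\widehat B$ for its parent. We write $B'\prec_mB$ if $B'\subset B$ and $|B'|=2^{-m}|B|$.

\begin{lma}\label{Model}
For some $N$, there are normal matrices $Z_k\in M_N$ and unitaries $u_k\in M_N$, $0\le k<L$, such that the following hold for every block $B$ and every $a\in\A(\D)$ with $\|a\|_\infty\le1$.
\begin{enumerate}[{\normalfont(i)}]
\item $Z_k$ has the distribution of $\psi_k$ with respect to $\tr$, $u_k$ commutes with $Z_k$, and $u_k^n=I$.
\item The matrices $\Delta_{B'}=a(Z_{s(B')})-a(Z_{s(\widehat{B'})})$ are normal, and for $m\ge1$,
\[
\Big\|\sum_{B'\prec_mB}\Delta_{B'}\Delta_{B'}^*\Big\|\le9m^2 .
\]
\item For arbitrary functions $\omega_k$ with $|\omega_k|\le1$, the matrix
\[
G_B=\sum_{k\in B}2^{-k}u_k\,\omega_k(Z_k)\,a'(Z_k)
\]
satisfies $\|G_B\|\le C(1+\log_2|B|)$.
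\end{enumerate}
\end{lma}

\begin{proof}
For each block $B$ and each value $\lambda$ of $\psi_{s(B)}$, we define a family $(Z_k,u_k)_{k\in B}$, called the model of $(B,\lambda)$. If $B=\{k\}$, let $Z_k=\lambda I_n$ and let $u_k$ be the diagonal matrix of the $n$-th roots of unity. Now let $B$ have halves $B_0<B_1$. For $k\in B_0$, take the model of $(B_0,\lambda)$. For $k\in B_1$, take an orthogonal sum of copies of the models of $(B_1,\lambda')$, in which $\lambda'$ occupies the fraction $\mathbb P_\lambda(\psi_{s(B_1)}=\lambda')$ of the dimension. Pass to multiples so that the two families have the same size. Then apply Lemma \ref{Free} with $\epsilon=1/L$: tensor both families with $I_R$ and conjugate the second by $U$. The family in the statement is the model of the largest block, with $\lambda=0$.

By induction, in the model of $(B,\lambda)$ the subfamily indexed by a block $B'\subset B$ is unitarily equivalent to an orthogonal sum of models of $(B',\lambda')$, with fractions $\mathbb P_\lambda(\psi_{s(B')}=\lambda')$. In such a summand $Z_{s(B')}=\lambda'I$. Hence for $k\in B'$, the matrices $Z_{s(B')}$ and $Z_k$ commute and have the joint distribution of $(\psi_{s(B')},\psi_k)$. This gives (i) and the normality in (ii). It also shows that the two estimates need only be proved in the model of each $(B,\lambda)$.

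Let $S_{B,m}$ be the sum in (ii). Only right halves $B'$ contribute, and the corresponding intervals $[s(\widehat{B'}),s(B')]$ do not overlap. So $\tr S_{B,m}\le2$ by Lemma \ref{Chain}(i). We have $\|S_{B,1}\|\le4$ and $S_{B,m}=S_{B_0,m-1}+S_{B_1,m-1}$. Lemma \ref{Free}(ii) and induction give $\|S_{B,m}\|^{1/2}\le3m$.

For (iii), note that $G_{\{k\}}$ has trace zero and norm at most $1$, by the Schwarz--Pick lemma. Since $G_B=G_{B_0}+G_{B_1}$, Lemma \ref{Free}(i) and induction give
\[
\|G_B\|_{\tr}^2\le(1+1/L)^{\log_2|B|}\sum_{k\in B}4^{-k}\E_\lambda|a'(\psi_k)|^2\le C .
\]
The same lemma then gives $\|G_B\|\le\max_i\|G_{B_i}\|+C$.
\end{proof}

\subsection{The finite dimensional example}

\begin{ppsn}\label{Finite}
There are operators $T,V$ on a finite dimensional Hilbert space and a polynomial $f$ with $\|f^{(n)}\|_\infty\le1$ such that $\sigma(T)\subset\D$, $T$ is polynomially bounded with constant $C$, $\operatorname{rank}V\le N$, $\|V\|\le L^\alpha$, and
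\[
\bigg|\frac{d^n}{ds^n}\bigg|_{s=0}\Tr f(T+sV)\bigg|\ge cN\sqrt L .
\]
\end{ppsn}

\begin{proof}
For $x=(x_k)\in(\C^N)^L$, put $x_B=\sum_{k\in B}x_k$ and $\iota x=(|B|^{-\alpha/2}x_B)_B$, where $B$ runs over all blocks. Let $\mathcal O$ be the space $(\C^N)^L$ with the Hilbert norm $|\iota x|$. Let $\mathcal I$ be the same space with the dual norm for the pairing $\sum_k\langle x_k,x'_k\rangle$. Choose unimodular functions $\omega_k$ with $\omega_k^ng^{(n)}=|g^{(n)}|$, and $n$-th roots of unity $\epsilon_k$ to be fixed below. Put $\beta_k=2^{-k}\epsilon_ku_k\omega_k(Z_k)$, $Z=\operatorname{diag}(Z_k)$ and $\Xi=\operatorname{diag}(\beta_k)$. On $\mathcal O\oplus\mathcal I$, define
\[
T=\begin{pmatrix}Z&\Xi\\0&Z\end{pmatrix},\qquad\text{so that}\qquad a(T)=\begin{pmatrix}a(Z)&\Xi a'(Z)\\0&a(Z)\end{pmatrix}.
\]

Let $\|a\|_\infty\le1$. Telescoping along the blocks that contain each index, we get
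\[
(a(Z)x)_B=a(Z_{s(B)})x_B+\sum_{m\ge1}\sum_{B'\prec_mB}\Delta_{B'}x_{B'} .
\]
By Lemma \ref{Model}(ii), for each $m$,
\[
\sum_B|B|^{-\alpha}\Big|\sum_{B'\prec_mB}\Delta_{B'}x_{B'}\Big|^2\le9m^22^{-\alpha m}|\iota x|^2 .
\]
Hence $a(Z)$ has norm at most $1+3\sum_mm2^{-\alpha m/2}$ on $\mathcal O$. The same argument applies to $\operatorname{diag}(a(Z_k)^*)$, so $a(Z)$ obeys the same bound on $\mathcal I$.

The norm of $\Xi a'(Z):\mathcal I\to\mathcal O$ is the norm of the matrix
\[
\iota\,\Xi a'(Z)\,\iota^*=\big[(|B||B'|)^{-\alpha/2}G_{B\cap B'}\big]_{B,B'},
\]
where $G_\varnothing=0$ and $G_B$ is formed with the functions $\epsilon_k\omega_k$. Fix two block sizes $2^j\ge2^{j'}$. The corresponding part of $[G_{B\cap B'}]$ is an orthogonal sum, over $|B|=2^j$, of rows or of columns $(G_{B'})_{B'\prec_{j-j'}B}$. Averaging over signs shows that such a row or column has norm at most $\max_\pm\|\sum\pm G_{B'}\|$. This is at most $C(1+j)$ by Lemma \ref{Model}(iii), because the signs can be absorbed into the $\omega_k$. Since $\sum_{j\ge j'}(1+j)2^{-\alpha(j+j')/2}<\infty$, we conclude that $\|a(T)\|\le C$.

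Define $X\xi=(0,(\xi,\dots,\xi))$ for $\xi\in\C^N$, and $Y(x,x')=\sum_kx_k$. The term of the largest block in $|\iota x|$ shows that $\|X\|,\|Y\|\le L^{\alpha/2}$. Let $V=XY$, and let $f$ be an $n$-fold primitive of $g$. We have
\[
\Phi(\zeta):=Y(\zeta-T)^{-1}X=\sum_k\beta_k(\zeta-Z_k)^{-2}.
\]
Expanding $\log\det(I-s\Phi(\zeta))$ in powers of $s$ gives
\[
\frac{d^n}{ds^n}\bigg|_{s=0}\Tr f(T+sV)=\frac{(n-1)!}{2\pi i}\int_\cir f'(\zeta)\Tr\Phi(\zeta)^n\,d\zeta .
\]
Average this over all choices of the $\epsilon_k$. A product $\epsilon_{k_1}\cdots\epsilon_{k_n}$ has mean zero unless all the indices coincide. So the average is
\[
\frac{(n-1)!}{(2n-1)!}\sum_k\Tr\big(\beta_k^nf^{(2n)}(Z_k)\big)=\frac{(n-1)!\,N}{(2n-1)!}\sum_k2^{-kn}\E|g^{(n)}(\psi_k)|\ge cN\sqrt L .
\]
Some choice of the $\epsilon_k$ achieves this bound.
\end{proof}

\subsection{The main results}

\begin{thm}\label{ThmHigher}
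Let $n\ge2$. There are operators $T_0$ and $V\in\Sp^n$ such that the operators $T_0+sV$, $0\le s\le1$, are uniformly polynomially bounded and $\kappa_n(T_0,V)=\infty$.
\end{thm}

\begin{proof}
Take $T,V,f$ from Proposition \ref{Finite}. Since $\sigma(T)\subset\D$, Cauchy's formula shows that $a(T+sV)\to a(T)$ as $s\to0$, uniformly for $\|a\|_\infty\le1$. Hence for small $s>0$, the segment $[T,T+sV]$ is polynomially bounded with constant $C+1$. For small $s$ we also have
\[
\kappa_n(T,sV)\ge|\Tr\Rem_n(f,T,sV)|\ge cs^nN\sqrt L\ge cL^{1/4}\|sV\|_n^n .
\]
As $L$ is arbitrary, Lemma \ref{Hump} applies.
\end{proof}

\begin{thm}\label{ThmLip}
Let $1<p<\infty$. There are operators $T_0$ and $V\in\Sp^p$, and a function $\varphi$ with $\varphi,\varphi'\in\A(\D)$, such that the operators $T_0+sV$, $0\le s\le1$, are uniformly polynomially bounded and $\varphi(T_0+V)-\varphi(T_0)\notin\Sp^p$.
\end{thm}

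\begin{proof}
Apply Proposition \ref{Finite} with $n=2$ and put $\varphi=f'$, so that $\|\varphi'\|_\infty\le1$. At $s=0$ we have $\frac{d^2}{ds^2}\Tr f(T+sV)=\Tr\big(V\frac d{ds}\varphi(T+sV)\big)$. If $q$ is conjugate to $p$, then $\|V\|_p\|V\|_q\le NL^{1/4}$. Therefore, for small $s>0$,
\[
\|\varphi(T+sV)-\varphi(T)\|_p\ge cL^{1/4}\|sV\|_p .
\]
Taking several copies, we get uniformly polynomially bounded segments $[T_i,T_i+V_i]$ and polynomials $\varphi_i$ with $\varphi_i(0)=0$, $\|\varphi_i'\|_\infty\le1$, $\|V_i\|_p\le2^{-i}$ and $\|\varphi_i(T_i+V_i)-\varphi_i(T_i)\|_p\ge i$. Let $T_0$ and $V$ be the orthogonal sums. The uniform boundedness principle on the Banach space $\{\varphi:\varphi(0)=0,\ \varphi'\in\A(\D)\}$ provides the required function.
\end{proof}

\section{The Lifshits--Krein trace formula}\label{Sec4}

The main theorem of this section is proved at its end.

\begin{thm}\label{ThmKrein}
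There are polynomially bounded operators $T_0,T_1$ with $T_1-T_0\in\Sp^1$, and polynomials $f_i$ with $\|f_i'\|_\infty\le1$, such that $|\Tr(f_i(T_1)-f_i(T_0))|\to\infty$.
\end{thm}

\subsection{A weak seminorm}
Write $z=e^{-y+i\vartheta}$, $D=z\,\partial/\partial z$ and $\bar D=\bar z\,\partial/\partial\bar z$. On the $k$-th Fourier mode in $\vartheta$, these operators act as $\frac12(k-\partial_y)$ and $-\frac12(k+\partial_y)$. Let $\|\psi\|_{(y)}$ be the $L^2$ norm of $\psi$ on the circle $|z|=e^{-y}$, and let $d\mu=4y\,dy\,d\vartheta/2\pi$. For analytic $F$ with values in a Hilbert space, $\|DF\|_{L^2(\mu)}=\|F-F(0)\|_{H^2}$.

Let $F$ be analytic near $\overline\D$, with values in a finite dimensional normed space. Test functions $\psi$ are smooth on $\overline\D$ and take values in the dual space. Define
\begin{gather*}
\nB F^2=\int_0^\infty4y\max_{|z|=e^{-y}}\|DF(z)\|^2\,dy,\qquad\nA F=\|F\|_\infty+\nB F,\\
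\nT\psi=\sup_{y\ge0}\|\psi\|_{(y)}+\int_0^\infty\|D\psi\|_{(y)}\,dy,\qquad
\nw F=\sup_{\nT\psi\le1}\|\langle DF,\psi\rangle\|_{L^2(\mu)} .
\end{gather*}
The pairing is bilinear, and the dual of $M_d$ carries the trace norm.

The norm $\nA\cdot$ is submultiplicative on matrix functions, and $\nw F\le\nB F$. For a linear map $\Theta$ we have $\nw{\Theta F}\le\|\Theta\|\nw F$. For scalar $F$, the test function $1$ gives $\|F-F(0)\|_{H^2}\le\nw F$. Applying an anti-analytic, contraction valued function to $\psi$ does not increase $\nT\psi$. Finally,
\begin{equation}\label{Bloch}
y\|DF(z)\|\le C\nw F .
\end{equation}
For $y\le1$, this follows by testing on a constant functional times the conjugate of the normalized Szeg\H o kernel at $z$, and using the mean value inequality for $DF$. For $y>1$ it then follows from the Schwarz lemma.

\begin{lma}\label{Hilb}
For functions with values in Euclidean spaces, the following hold.
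\begin{enumerate}[{\normalfont(i)}]
\item If $\psi=\bigoplus_j\psi^j$, then $\sum_j\nT{\psi^j}^2\le9\nT\psi^2$.
\item $\nw{F\otimes G}\le3\nw F\|G\|_\infty+3\|F\|_\infty\nw G$.
\item If $N_{t+1}\ge2N_t\ge2$ and the $\Psi_t$ are scalar, then
\[
\Big\|\sum_tN_tz^{N_t}\Psi_t\Big\|_{L^2(\mu)}^2\le C\sum_t\nT{\Psi_t}^2 .
\]
\end{enumerate}
\end{lma}

\begin{proof}
The Fourier modes satisfy $(e^{-ky}\psi_k)'=-2e^{-ky}(D\psi)_k$. Integrate from $0$ if $k\le0$, and from $\infty$ if $k>0$. In both cases $|\psi_k(y)|\le|\psi_k(0)|+2\int_0^\infty|(D\psi)_k|$. By Minkowski's inequality, $\nT{\psi^j}\le\|\psi^j\|_{(0)}+3\int\|D\psi^j\|_{(y)}dy$. A second application of that inequality gives (i).

For (ii), write $\langle DF\otimes G,\psi\rangle=\sum_jG_j\langle DF,\psi^j\rangle$, and use the Cauchy--Schwarz inequality and (i). The term $F\otimes DG$ is symmetric.

For (iii), note that $\sum_tN_tye^{-N_ty}\le C$. So the square of the sum is at most $Cy^{-1}\sum_tN_te^{-N_ty}|\Psi_t|^2$, and it remains to integrate.
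\end{proof}

Let $\mathcal P$ be the orthogonal projection of $L^2(\mu)$ onto the closed span of $\{z^k:k\ge1\}$. A direct computation gives
\begin{equation}\label{Proj}
\mathcal P\big(\bar z^jDz^k\big)=D\Big(\frac{k-j}{k}z^{k-j}\Big)\quad\text{if }k>j,\qquad\mathcal P\big(\bar z^jDz^k\big)=0\quad\text{if }k\le j.
\end{equation}

\begin{lma}\label{Err}
Let $M$ be an $M_d$-valued polynomial, and let $\check u$ be a $\C^d$-valued polynomial in $\bar z$ with $\|\check u\|_{(0)}\le1$. Define $q$ by $q(0)=0$ and $Dq=\mathcal P(DM\,\check u)$, and put $r=DM\,\check u-Dq$. Then
\[
\|q\|_{H^2}+\int_0^\infty\|r\|_{(y)}\,dy\le C\nB M,\qquad\|r\|_{L^2(\mu)}\le C\nw M .
\]
The same holds for row vectors multiplying $DM$ on the left.
\end{lma}

\begin{proof}
Put $G=DM\,\check u$ and $H=\bar DG=DM\,\bar D\check u$. First, $\|q\|_{H^2}\le\|G\|_{L^2(\mu)}\le\nB M$. The Fourier modes satisfy $(e^{ky}G_k)'=-2e^{ky}H_k$. For $k\le0$,
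\[
r_k(y)=G_k(y)=2\int_y^\infty e^{k(t-y)}H_k(t)\,dt .
\]
For $k\ge1$, the function $e^{ky}r_k(y)$ equals $e^{ky}G_k(y)$ minus its mean for the probability measure $\pi_k=4k^2te^{-2kt}dt$. Hence
\[
|r_k(y)|\le2\int_0^ye^{k(t-y)}\pi_k([0,t])|H_k(t)|\,dt+2\int_y^\infty e^{k(t-y)}\pi_k([t,\infty))|H_k(t)|\,dt .
\]
Here $\pi_k([0,t])\le\min(1,2k^2t^2)$ and $\pi_k([t,\infty))=(1+2kt)e^{-2kt}$. So all the kernels are at most $C\min(1,t^2/y^2)$, uniformly in $k$. Minkowski's inequality gives
\[
y\|r\|_{(y)}\le C\int_0^\infty\min\Big(\frac yt,\frac ty\Big)\,t^2\|H\|_{(t)}\,\frac{dt}t .
\]
This convolution is bounded on $L^1(dt/t)$ and on $L^2(dt/t)$. Thus
\[
\int\|r\|_{(y)}dy\le C\int t\|H\|_{(t)}dt,\qquad\int y\|r\|_{(y)}^2dy\le C\int t^3\|H\|_{(t)}^2dt .
\]
Since $\int4t\|\bar D\check u\|_{(t)}^2dt\le1$, we conclude by the Cauchy--Schwarz inequality in the first case and by \eqref{Bloch} in the second.
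\end{proof}

\subsection{From a matrix function to a pair of operators}

\begin{ppsn}\label{Real}
Let $M$ be an $M_d$-valued polynomial, invertible on $\overline\D$, with $M(0)=I$. Assume that for some $0<\eta\le1$,
\[
\nA M\le C_0,\qquad\|M^{-1}\|_\infty\le C_0,\qquad\nw M\le\eta,\qquad\nw{M^{-1}}\le\eta .
\]
Then there is a $K$-pair $\{T_0,T_1\}$, with $K$ depending only on $C_0$, such that $\|T_1-T_0\|_1\le K\eta d$ and
\[
\det\big((I-zT_1)(I-zT_0)^{-1}\big)=\det M(z),\qquad z\in\D .
\]
\end{ppsn}

\begin{proof}
In this proof, constants depend on $C_0$. Let $S$ be the shift on $\ell^2(\mathbb Z_+;\C^d)$, and let $\Gamma$ be the Hankel matrix with entries $\widehat M(i+j+1)/(\eta(i+j+1))$. On the sum of two copies of this space, define
\[
T_0=\begin{pmatrix}S^*&\Gamma\\0&S\end{pmatrix},\qquad T_1=T_0-\eta XYT_0,
\]
where $X\xi=(0,(\xi,0,0,\dots))$ and $Y(u',u'')=u_0'$. The corner of $T_0^m$ is $m\Gamma S^{m-1}$. Put $\rho_j=(I-zT_j)^{-1}$ and $R=M^{-1}$. Then $Y(\rho_0-I)X=(M-I)/\eta$. This gives the formula for the determinant, and also
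\[
\rho_1=\rho_0-\eta\,\rho_0X\,R\,Y(\rho_0-I).
\]
Since $\|T_1-T_0\|_1\le\eta d\|T_0\|$, only polynomial boundedness remains to be proved.

Fix finitely supported unit vectors $u=(u',u'')$ and $v=(v',v'')$. Put $\check u=\sum_ju''_j\bar z^j$ and $\check v=\sum_i(v'_i)^*\bar z^i$. Let $F,p,q$ be the polynomials vanishing at $0$ such that
\[
DF=\mathcal P(\check v\,DM\,\check u),\qquad Dp=\mathcal P(\check v\,DM),\qquad Dq=\mathcal P(DM\,\check u).
\]
By \eqref{Proj},
\[
\langle\rho_0u,v\rangle=\Phi+F/\eta,\qquad v^*\rho_0X=p_0+p/\eta,\qquad Y(\rho_0-I)u=q_0+q/\eta .
\]
Here $\|p_0\|_{H^2},\|q_0\|_{H^2}\le1$, and $\Phi$ is the same coefficient for the contraction $S^*\oplus S$. Consequently
\[
\langle\rho_1u,v\rangle=\Phi-(\eta p_0Rq_0+p_0Rq+pRq_0)-(pRq-F)/\eta .
\]

Let $a$ be a polynomial with $\|a\|_\infty\le1$, and write $[\Psi]=\sum_m\widehat a(m)\widehat\Psi(m)$. Then $\langle a(T_j)u,v\rangle=[\langle\rho_ju,v\rangle]$. We have $|[\Phi]|\le1$ by von Neumann's inequality. Also $|[\Psi]|\le\|\Psi\|_{H^1}$, and the three terms in the first parenthesis are bounded in $H^1$ by Lemma \ref{Err}. So it suffices to prove that
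\begin{equation}\label{Goal}
|[F]|\le C\eta\qquad\text{and}\qquad|[pRq-F]|\le C\eta .
\end{equation}

Put $b(z)=\overline{a(\bar z)}$. If $\Psi(0)=0$, then $[\Psi]=\int\overline{Db}\,D\Psi\,d\mu$. In particular $[F]=\int\overline{Db}\,\check v\,DM\,\check u\,d\mu$. For any analytic vector function $h$, the identity $Db\,h=D(bh)-b\,Dh$ gives
\begin{equation}\label{Carl}
\|Db\,h\|_{L^2(\mu)}\le2\|h\|_{H^2}.
\end{equation}
Let $U=M\check u-q$ and $U'=\check vM-p$. The functions $DU$ and $DU'$ are the errors estimated in Lemma \ref{Err}. Since $DR=-R\,DM\,R$, expanding both sides shows that
\begin{equation}\label{Ident}
D(pRq)-\check v\,DM\,\check u=U'\,DR\,U-DU'\,Rq-pR\,DU .
\end{equation}
By \eqref{Carl} and Lemma \ref{Err}, the last two terms contribute at most $C\nw M\le C\eta$ to $[pRq-F]$.

Let $g$ be the outer polynomial with $|g|^2=1+|\check u|^2+|\check v|^2+|p|^2+|q|^2$ on $\cir$. Then $\|g\|_{H^2}\le C$. By the maximum principle, $|\check u|,|\check v|,|p|,|q|\le|g|$ in $\D$. The rank one matrix function $\psi=UU'/\bar g$ therefore satisfies
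\[
\|\psi\|_1\le C|g|,\qquad\|D\psi\|_1\le C(|DU|+|DU'|).
\]
Hence $\nT\psi\le C$ by Lemma \ref{Err}. Since $U'\,DR\,U=\bar g\Tr(DR\,\psi)$, we obtain from \eqref{Carl} that
\[
\Big|\int\overline{Db}\,U'\,DR\,U\,d\mu\Big|\le\|Db\,g\|_{L^2(\mu)}\nw R\nT\psi\le C\eta .
\]
This proves the second estimate in \eqref{Goal}. The first follows in the same way from the test function $\check u\check v/\bar g$, with $M$ in place of $R$.
\end{proof}

\subsection{A matrix function with a large determinant}
We will take $M=M_0+\epsilon G$. The entries of $M_0$ and $G$ are small for $\nw\cdot$, but their products contain a scalar lacunary series $\theta$ of norm one. We arrange that $\theta$ cancels in every entry of $M_0^{-1}GM_0^{-1}$, but not in the trace of $M_0^{-1}G$.

Let $L_0=1<L_1<L_2<L_3$ be powers of $2$, and let $m\ge1$ and $\lambda\ge4$ be integers. The index $t$ runs over the integers in $(L_3/2,L_3]$, and $\sigma_i(t)=\lceil tL_i/L_3\rceil$. Let
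\[
\mathcal J=\{(i,s,l):1\le i\le3,\ 1\le s\le L_i,\ 1\le l\le m\},
\]
and let $(\mathbf e_j)$ be the canonical basis of $\mathcal E=\C^{\mathcal J}$. Choose distinct powers $N_t$ and $\nu_j$, $j\in\mathcal J$, of $\lambda$, with $N_t$ increasing and ordered so that
\[
\nu_{(i,s,l)}<N_t\iff s\le\sigma_i(t).
\]
With $\sigma=\sigma_i(t)$ and $H_\sigma=\sum_{s=1}^\sigma(\sigma-s+\frac12)^{-1}\ge\log L_i$, define
\begin{gather*}
\bU_{i,s}=\frac1{\sqrt m}\sum_{l}z^{\nu_{(i,s,l)}}\mathbf e_{(i,s,l)},\qquad
\bA_i=\frac1{\sqrt{L_i}}\sum_{s=1}^{L_i}\bU_{i,s},\\
\bB_{i,t}=\frac{\sqrt{L_i}}{H_\sigma}\sum_{s=1}^{\sigma}\frac{\overline{\bU_{i,s}}}{\sigma-s+\frac12}.
\end{gather*}
On $\cir$ we have $\bA_i\cdot\bB_{i,t}=1$, and vectors with different indices $i$ have product zero. For an interval $I=\{i',\dots,i\}\subset\{1,2,3\}$, let $\bG_I$ be the analytic polynomial such that
\[
\bG_I=\sqrt{2/L_3}\,\sum_tz^{N_t}\,\bB_{i,t}\otimes\dots\otimes\bB_{i',t}\qquad\text{on }\cir .
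\]
It vanishes at $0$, since each $N_t$ exceeds the sum of the frequencies subtracted from it. For the empty interval we obtain $\theta:=\bG_\varnothing=\sqrt{2/L_3}\sum_tz^{N_t}$.

\begin{lma}\label{Corr}
Let $\delta>0$. One can choose $L_1,L_2,L_3$ and $\beta\ge1$, depending only on $\delta$, such that for every $m$ and all sufficiently large $\lambda$,
\[
\nA{\bA_i}\le2,\qquad\nw{\bA_i}\le Cm^{-1/2},\qquad\nA{\bG_I}\le\beta,\qquad\nw{\bG_I}\le\delta\quad(I\ne\varnothing).
\]
\end{lma}

\begin{proof}
Suppose that each coordinate of a vector function is a multiple of a nonconstant monomial. Then its norms $\|\cdot\|_\infty$ and $\nB\cdot$ both equal the Euclidean norm of its coefficients. This applies to $\bA_i$ and to each term of $\bG_I$. Since $|\bB_{i,t}|\le\pi\sqrt{L_i}$, we obtain the first and third estimates, with $\beta$ depending only on the $L_i$. The second follows from Lemma \ref{Hilb}(i) and (iii).

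For the last estimate, let $i=\max I$, and write $\bB'_t=\bB_{i-1,t}\otimes\dots\otimes\bB_{i',t}$, which is $1$ if $I=\{i\}$. Define $\widetilde\bB_{i,t}$ like $\bB_{i,t}$, but with the sum extended to all $1\le s\le L_i$. On $\overline\D$, put
\[
\widetilde\bG=\sqrt{2/L_3}\,\sum_tN_tz^{N_t}\,\widetilde\bB_{i,t}\otimes\bB'_t .
\]
The difference $D\bG_I-\widetilde\bG$ is a finite linear combination, with vector coefficients independent of $\lambda$, of functions of the two types
\[
(N-\nu)z^{N-\nu}-Nz^N\bar z^\nu\quad(\nu\le3N/\lambda),\qquad Nz^N\bar z^\nu\quad(\nu\ge\lambda N).
\]
Their moduli depend only on $y$ and tend to $0$ in $L^2(y\,dy)$ as $\lambda\to\infty$. Hence $\|\langle D\bG_I-\widetilde\bG,\psi\rangle\|_{L^2(\mu)}=o(1)\nT\psi$.

Now write $\langle\widetilde\bG,\psi\rangle=\sum_tN_tz^{N_t}\Psi_t$. As $t$ varies, $\bB'_t$ runs over at most $L_{i-1}$ anti-analytic functions, each bounded by $\pi^2L_{i-1}$. Fix one of them, $\bB'$, and put
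\[
\chi=\big(\langle\overline{\bU_{i,s}}\otimes\bB',\psi\rangle\big)_{1\le s\le L_i}.
\]
The $\bU_{i,s}$ have disjoint supports and norm at most $1$, so $\nT\chi\le\pi^2L_{i-1}\nT\psi$. If $\bB'_t=\bB'$ and $\sigma=\sigma_i(t)$, then
\[
\Psi_t=\sqrt{2L_i/L_3}\;H_\sigma^{-1}(\mathcal H\chi)_\sigma,\qquad\mathcal H=\Big[\frac1{\sigma-s+\frac12}\Big]_{1\le\sigma,s\le L_i}.
\]
By Hilbert's inequality, $\|\mathcal H\|\le\pi$. Each $\sigma$ arises from at most $L_3/L_i$ values of $t$. Lemma \ref{Hilb}(i) and (iii) therefore give
\[
\|\langle\widetilde\bG,\psi\rangle\|_{L^2(\mu)}^2\le C\sum_t\nT{\Psi_t}^2\le\frac{CL_{i-1}^3}{(\log L_i)^2}\nT\psi^2 .
\]
Choose $L_1,L_2,L_3$ in turn so that this constant is less than $\delta^2/4$.
\end{proof}

\begin{ppsn}\label{Det}
There is an absolute constant $C_0$ with the following property. For every $\Lambda>0$, there are $d$, $\eta$ and $M$ satisfying the assumptions of Proposition \ref{Real} such that $|\log\det M|\ge\Lambda\eta d$ on a subset of $\cir$ of measure at least $1/8$.
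\end{ppsn}

\begin{proof}
Let $\delta$ be small, and take $L_i$ and $\beta$ from Lemma \ref{Corr}. Then choose, in this order, $\epsilon=\delta/\beta^2$, an integer $m$ with $m^{-1/2}\le\epsilon\delta$, and a large $\lambda$. Let $d_0$ and $W$ be given by Lemma \ref{Wick}, and put $d=4d_0$, $A_i=W(\bA_i)$ and $G_I=W(\bG_I)$. Define
\[
M_0=\begin{pmatrix}I&-A_1&0&0\\0&I&-A_2&0\\0&0&I&-A_3\\0&0&0&I\end{pmatrix},\qquad
G=\begin{pmatrix}0&0&0&0\\G_{\{1\}}&0&0&0\\0&0&0&0\\-G_{\{1,2,3\}}&0&G_{\{3\}}&0\end{pmatrix},
\]
and $M=M_0+\epsilon G$. The matrix $R_0=M_0^{-1}$ is upper triangular. By \eqref{WickProd}, its entries are
\[
(R_0)_{ab}=A_a\cdots A_{b-1}=W(\bA_a\otimes\dots\otimes\bA_{b-1}),\qquad a\le b .
\]
By Lemmas \ref{Hilb}(ii) and \ref{Corr},
\begin{gather*}
\nA{M_0}+\nA{R_0}\le C,\qquad\nw{M_0}+\nw{R_0}\le C\epsilon\delta,\\
\nA G\le C\beta,\qquad\nw G\le C\delta .
\end{gather*}

Call a term \emph{small} if it is the image under $W$ of a tensor product of one $\bG_I$, with $I\ne\varnothing$, and at most six factors $\bA_i$. By the same lemmas, a small term has seminorm $\nw\cdot$ at most $C(\delta+m^{-1/2}\beta)\le C\delta$.

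The entry of $G$ in position $(j,i)$ is $\pm G_I$ with $I=\{i,\dots,j-1\}$. Its contribution to $(R_0GR_0)_{ab}$ vanishes unless $a\le j$ and $i\le b$. In that case it is
\[
\pm(A_a\cdots A_{j-1})\,G_I\,(A_i\cdots A_{b-1}).
\]
Expand this product on $\cir$, using \eqref{WickProd} twice. In each nonzero term, some of the factors $\bB_{j-1,t},\bB_{j-2,t},\dots$ are contracted from the left, and some of $\bB_{i,t},\bB_{i+1,t},\dots$ are contracted from the right. Every such contraction has the value $1$. A contraction between two factors $\bA$ involves different indices, so it vanishes.

If some factor $\bB$ survives, the term is small. Otherwise there is an integer $k$ such that the factors with index at least $k$ are contracted from the left and the others from the right. This is possible exactly when $k\in[i,j]\cap[a,b]$, and the resulting term is $\pm\theta\,(R_0)_{ab}$. The total coefficient of $\theta\,(R_0)_{ab}$ is therefore
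\[
\#\big(\{1,2\}\cap[a,b]\big)+\#\big(\{3,4\}\cap[a,b]\big)-\#\big(\{1,2,3,4\}\cap[a,b]\big)=0 .
\]
So only small terms remain, and $\nw{R_0GR_0}\le C\delta$. On the other hand, the same expansion shows that the sum of the diagonal blocks of $R_0G$ is
\[
A_1G_{\{1\}}+A_3G_{\{3\}}-A_1A_2A_3G_{\{1,2,3\}}=(1+1-1)\,\theta I+\text{small terms}.
\]

Since $\epsilon\nA{R_0G}\le C\delta\le1/2$, the Neumann series shows that $M$ is invertible on $\overline\D$ and that
\[
\nA{M^{-1}-R_0+\epsilon R_0GR_0}\le C\epsilon^2\beta^2=C\epsilon\delta .
\]
Thus the assumptions of Proposition \ref{Real} hold with an absolute $C_0$ and with $\eta=C\epsilon\delta$. As $\det M_0=1$, we have
\[
\log\det M=\Tr\log(I+\epsilon R_0G)=\epsilon d_0(\theta+r),\qquad\|r\|_{H^2}\le C\delta .
\]
Now $\|\theta\|_{L^2}=1$ and $\|\theta\|_{L^4}^4\le2$. By the Paley--Zygmund inequality, $|\theta|\ge1/2$ on a set of measure at least $1/4$. For small $\delta$, it follows that $|\log\det M|\ge\epsilon d_0/4\ge c\eta d/\delta$ on a set of measure at least $1/8$.
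\end{proof}

\subsection{Localization and proof of the main theorem}
The perturbations just constructed may have large trace norm. We shrink them by a conformal map, so that Lemma \ref{Hump} can be used.

\begin{proof}[Proof of Theorem \ref{ThmKrein}]
Let $\Lambda$ be large. Propositions \ref{Real} and \ref{Det} give a $K$-pair $\{T_0,T_1\}$, with $K$ absolute and $V=T_1-T_0\ne0$, such that
\[
h(z)=\log\det\big((I-zT_1)(I-zT_0)^{-1}\big)
\]
is analytic near $\overline\D$ and $|h|\ge\Lambda\|V\|_1$ on a subset of $\cir$ of measure at least $1/8$. For $f\in\A(\D)$ of class $C^2$ on $\overline\D$,
\begin{equation}\label{Crude}
\|f(T_1)-f(T_0)\|_1\le K^2\|V\|_1\sum_mm|\widehat f(m)|\le C\|f'\|_{C^1}\|V\|_1 .
\end{equation}
Write $\ell(f)=\Tr(f(T_1)-f(T_0))$. For $z\in\D$, the value of $\ell$ on $w\mapsto\log(1-zw)$ is $h(z)$.

Fix a convex domain $\Omega\subset\D\cap\{\operatorname{Re}w>-1/2\}$ containing $0$, whose boundary is $C^\infty$ and contains an arc of $\cir$. Let $\phi:\D\to\Omega$ be conformal with $\phi(0)=0$. By Kellogg's theorem, $\phi$ is smooth and injective on $\overline\D$, and $\phi'$ does not vanish there. Let $J$ be a closed arc contained in an open arc that $\phi$ maps into $\cir$. Then $\phi$ extends across $J$ by reflection. Multiplying $T_0$ and $T_1$ by a unimodular constant rotates $h$. So we may assume that
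\begin{equation}\label{Share}
\big|\{\zeta\in J:|h(\bar\zeta)|\ge\Lambda\|V\|_1\}\big|\ge|J|/8 .
\end{equation}

The operators $\phi(T_0),\phi(T_1)$ form a $K$-pair. Let $\kappa$ be the value of $\kappa_1$ for this pair. We claim that $\kappa\ge c\Lambda\|V\|_1$. We may assume that $\kappa<\infty$, and take a measure $\nu$ with $\|\nu\|=\kappa$ and $\ell(f\circ\phi)=\int f'\,d\nu$ for all $f$ analytic near $\overline\D$. For $z$ close to $J$ with $|z|>1$, we have $|\phi(z)|>1$ and
\[
1-\frac{\phi(w)}{\phi(z)}=\Big(1-\frac wz\Big)\cdot\frac z{\phi(z)}\,\frac{\phi(z)-\phi(w)}{z-w}.
\]
As a function of $w\in\overline\D$, the factor after the dot is bounded away from $0$ and bounded in $C^2$, uniformly in $z$. Take logarithms, apply $\ell$ and use \eqref{Crude}. This gives
\[
\Big|\int\frac{d\nu(w)}{w-\phi(z)}-h(1/z)\Big|\le C\|V\|_1 .
\]
Let $z$ tend radially to $\zeta\in J$, so that $\phi(z)$ tends nontangentially to $\phi(\zeta)\in\cir$. By Kolmogorov's theorem, the boundary values of the Cauchy transform of $\nu$ exceed $t$ in modulus on a set of measure at most $C\kappa/t$. Since $\phi$ is bi-Lipschitz on $J$, the claim follows from \eqref{Share} when $\Lambda$ is large.

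Finally, let $b_r(w)=(w+r)/(1+rw)$ with $0<r<1$. Consider the $K$-pair formed by the operators $(b_r\circ\phi)(T_j)$, and let $V_r$ be their difference. Since $|1+r\phi|\ge1/2$, we have $\|(b_r\circ\phi)'\|_{C^1}\le C(1-r)$. So $\|V_r\|_1\le C(1-r)\|V\|_1$ by \eqref{Crude}. On the other hand, $\|(b_r^{-1})'\|_\infty\le2/(1-r)$. Testing on the functions $f\circ b_r^{-1}$ shows that this pair satisfies
\[
\kappa_1\ge\frac{1-r}2\,\kappa\ge c\Lambda\|V_r\|_1 .
\]
In particular $\kappa_1>0$, so $V_r\ne0$. Letting $r\to1$, we see that the assumption of Lemma \ref{Hump} holds with $n=1$. The theorem follows.
\end{proof}

\section{Trace formulas for smaller ideals}\label{Sec5}

We close by showing that the exponent in Theorem \ref{ThmHigher} cannot be lowered. Let $s_j=s_j(V)$ be the singular values of $V$.

\begin{thm}\label{ThmPos}
Let $n\ge2$, and let $T_0$ and $T_1=T_0+V$ be polynomially bounded. If $\sum_js_j^n\log(e+1/s_j)<\infty$, then \eqref{TF} holds for some $\eta_n\in L^1(\cir)$. In particular, this is the case if $V\in\Sp^p$ for some $p<n$.
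\end{thm}

\begin{proof}
Let $f$ be a polynomial of degree at most $m$. The divided difference $f^{[k]}$ has norm at most $c_km^k\|f\|_\infty$ in the projective tensor product of $k+1$ copies of $\A(\D)$. For $k=1$ this is Peller's estimate, see \cite{Pe85,Pe09}. The general case follows by iteration, since de la Vall\'ee Poussin means allow all factors to be taken of degree at most $2m$.

For $S_i\in\{T_0,T_1\}$, define $f^{[k]}(S_0,\dots,S_k)(X_1,\dots,X_k)$ by sending $a_0\otimes\dots\otimes a_k$ to $a_0(S_0)X_1\cdots X_ka_k(S_k)$. By Horn's inequality, its trace is bounded by
\begin{equation}\label{Horn}
Cm^k\|f\|_\infty\sum_js_j(X_1)\cdots s_j(X_k),
\end{equation}
where $C$ depends on $k$ and on the polynomial bounds. Checking on monomials gives $\Rem_n(f,T_0,V)=f^{[n]}(T_1,T_0,\dots,T_0)(V,\dots,V)$, and
\begin{multline}\label{Tele}
f^{[n]}(T_1,T_0,\dots,T_0)(V,X_2,\dots,X_n)\\
=\big[f^{[n-1]}(T_1,T_0,\dots,T_0)-f^{[n-1]}(T_0,\dots,T_0)\big](X_2,\dots,X_n).
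\end{multline}
Write $V=V'+V''$, where $V'$ carries the singular values larger than $1/m$, and expand the last $n-1$ arguments of the remainder. To the terms containing some $V'$, apply \eqref{Tele} and then \eqref{Horn} with $k=n-1$. To the remaining term, apply \eqref{Horn} with $k=n$, using $s_j(V'')\le\min(s_j,1/m)$. Since $n\ge2$, we get
\[
|\Tr\Rem_n(f,T_0,V)|\le C\|f\|_\infty\sum_j\min\big((ms_j)^{n-1},(ms_j)^n\big).
\]

Let $(W_k)_{k\ge0}$ be the de la Vall\'ee Poussin kernels of the dyadic decomposition of analytic functions. For $g\in C(\cir)$, let $f_k$ be the $n$-fold primitive of $g*W_k$ vanishing to order $n$ at $0$. Then $\deg f_k\le2^{k+1}+n$ and $\|f_k\|_\infty\le C2^{-kn}\sup_\cir|g|$. So the functional $g\mapsto\Tr\Rem_n(f_k,T_0,V)$ is given by a trigonometric polynomial whose $L^1$ norm is at most
\[
C\sum_js_j^n\min\big(1,(2^ks_j)^{-1}\big).
\]
The sum of these norms over $k$ is at most $C\sum_js_j^n\log(e+1/s_j)$. Hence the trigonometric polynomials sum in $L^1(\cir)$, and taking $g=f^{(n)}$ gives \eqref{TF}.
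\end{proof}

\end{document}
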